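\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ket}[1]{{|#1\rangle}}
\newcommand{\bra}[1]{{\langle#1|}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\ii}{{\mathrm{i}}}
\newcommand{\Po}{P_{\mathrm{opt}}}
\newcommand{\Pl}{P_{\mathrm{LS}}}
\newcommand{\Pq}{P_{\mathrm{Q}}}
\newcommand{\Jo}{J_{\mathrm{opt}}}
\newcommand{\Jq}{J_{\mathrm{Q}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Exact Worst-Case Performance of Least-Squares Detection of Mixed Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly how far the quadratically weighted least-squares measurement (QLSM) can fall short of the optimal measurement for a collection of mixed quantum states. For every value of the optimal probability of correct detection we find the worst-case performance of the QLSM. In particular, its probability of error is at most $1.2232\ldots$ times the minimum, and this constant cannot be lowered. The best previous bound, due to Li, Zheng and Jiang, gives the constant $5/4$. Our result settles, for quadratic weighting, their question of finding the sharpest estimate.

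For equiprobable pure states the bound applies to the ordinary least-squares measurement (LSM). We use such states to show that no other power weighting has a constant below $6/5$. For geometrically uniform and compound geometrically uniform state sets whose generators have total rank $r$, we show that the LSM attains at least a fraction $2/(1+\sqrt r)$ of the optimum, which is also sharp. Finally, we show that the worst-case curve of the QLSM is also that of the quadratic recovery of a quantum channel.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%

A receiver is given a quantum system in one of $m$ known states $\rho_i$, chosen with probability $p_i$, and has to decide which state it was given. The largest possible probability of a correct decision, $\Po$, is the value of a semidefinite program \cite{H73,YKL75}. The measurement that attains it is rarely available in closed form. It is therefore often replaced by the least-squares measurement (LSM) \cite{EF01}, also called the square-root or pretty good measurement \cite{B75,HW94}.

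Eldar, Megretski and Verghese \cite{EMV04} showed that this replacement costs nothing when certain matrices built from the states are all equal to one multiple of the identity. They deduced that the LSM is optimal for every geometrically uniform (GU) set of pure states, and for mixed GU and compound GU (CGU) sets whose generators meet the same condition. Necessary and sufficient conditions for optimality were given later \cite{DP15,IRS17}. For mixed states they can fail even when the set is GU \cite{ZCCL25}. Our subject is how much can be lost when they fail.

Barnum and Knill \cite{BK02} proved that the LSM succeeds with probability at least $\Po^2$, so that it at most doubles the probability of error. A better guarantee is available for the LSM of the squared operators $(p_i\rho_i)^2$, which we call the quadratically weighted LSM (QLSM). This measurement goes back to Holevo \cite{H78} for pure states, and it is the first step of the iteration in \cite{JRF02}. Tyson \cite{T09,T10} showed that its probability of correct detection $\Pq$ also satisfies $\Pq\ge\Po^2$. Recently Li, Zheng and Jiang \cite{LZJ26} bounded the performance of all the weightings $(p_i\rho_i)^q$ with $q\ge1$. Their bound is strongest at $q=2$, where it reads
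\begin{equation}
\label{eq:lzj}
\Pq\ \ge\ \frac{2\Po^{3/2}}{1+\sqrt{\Po}} .
\end{equation}
For small errors this replaces the factor $2$ by $5/4$. They note that their bound is in general not tight and that refinements might favor a different power, and they leave the sharpest estimates open.

In Section~\ref{sec:qlsm} we find the sharpest estimate for $q=2$. It is an explicit curve made of three pieces. It coincides with (\ref{eq:lzj}) for $\Po\le0.688\ldots$, where we show that (\ref{eq:lzj}) is tight, and it is strictly larger for all higher values of $\Po$ below one. The exact worst-case ratio of the error probabilities is $1.2232\ldots$. We also limit what other weightings can gain. None improves on the curve for $\Po\le1/2$, and none has a worst-case error ratio below $6/5$.

In Section~\ref{sec:gu} we turn to the symmetric state sets of \cite{EMV04}. We bound the loss of the LSM sharply in terms of the total rank of the generators; the case of rank one is the optimality theorem for pure GU sets. We also show that the curve of Section~\ref{sec:qlsm} remains exact for cyclic GU sets.

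In Section~\ref{sec:rec} we extend the curve to the family of semidefinite programs treated in \cite{LZJ26}. This family includes the recovery of a quantum channel with an arbitrary input state.

We begin by fixing the notation.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Optimal Detection of Quantum States}
\label{sec:qd}
%%%%%%%%%%%%%%%%%%%%%%%%%%

A state set consists of density operators $\rho_1,\ldots,\rho_m$ on a finite-dimensional Hilbert space $\HH$, together with prior probabilities $p_i>0$. We put $\omega_i=p_i\rho_i$ and restrict $\HH$ to the span of the supports of the $\omega_i$. We write $\omega_i=\psi_i\psi_i^*$, where the factor $\psi_i$ has full column rank.

A measurement is a collection of operators $\Pi_i\ge0$ with $\sum_i\Pi_i=I$. Its probability of correct detection is $\sum_i\tr(\omega_i\Pi_i)$, and $\Po$ is the maximum of this sum. For every Hermitian $X$,
\begin{equation}
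\label{eq:dual}
X\ge\omega_i \ \text{ for all } i\quad\Longrightarrow\quad \Po\le\tr(X),
\end{equation}
because $\sum_i\tr(\omega_i\Pi_i)\le\sum_i\tr(X\Pi_i)$.

The LSM and the QLSM have the measurement operators
\begin{align}
\Pi_i^{\mathrm{LS}}&=W^{-1/2}\omega_iW^{-1/2}, & W&=\sum_{i=1}^m\omega_i,\\
\Pi_i^{\mathrm{Q}}&=\Lambda^{-1}\omega_i^2\Lambda^{-1}, & \Lambda&=\Big(\sum_{i=1}^m\omega_i^2\Big)^{1/2}.
\end{align}
We denote their probabilities of correct detection by $\Pl$ and $\Pq$. In terms of the positive definite matrices
\begin{equation}
\label{eq:ABN}
A_i=\psi_i^*W^{-1/2}\psi_i,\qquad B_i=\psi_i^*\Lambda^{-1}\psi_i,\qquad N_i=\psi_i^*\psi_i,
\end{equation}
cyclicity of the trace gives
\begin{align}
\Pl&=\sum_i\tr(A_i^2), & \tr(W^{1/2})&=\sum_i\tr(A_i),\label{eq:pl}\\
\Pq&=\sum_i\tr(N_iB_i^2), & \tr(\Lambda)&=\sum_i\tr(N_iB_i).\label{eq:pq}
\end{align}
The condition of \cite{EMV04} for optimality of the LSM is that $A_i=\alpha I$ for all $i$, with one constant $\alpha$.

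%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The QLSM and the Optimal Measurement}
\label{sec:qlsm}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $t_1$ and $t_2$ be the unique solutions in $(0,\pi/4)$ of
\begin{equation}
\label{eq:t12}
\tan^3t_1+2\tan t_1=1,\qquad (1+\cos t_2)(\cos t_2-\sin t_2)=1 .
\end{equation}
Put $P_j=1/(1+\tan t_j)$, so that $P_1\approx0.688$ and $P_2\approx0.698$. With $c(t)=\cos t\,\tan(t/2)$, define
\begin{equation}
\label{eq:F}
F(P)=
\begin{cases}
\dfrac{2P^{3/2}}{1+\sqrt P}, & 0<P\le P_1,\\[3mm]
\dfrac{P^3+(1-P)^3}{P^2+(1-P)^2}, & P_1\le P\le P_2,\\[3mm]
\displaystyle\min_{0\le t\le\pi/2}\Big\{\frac{[P-(1-P)c(t)]^2}{P}+(1-P)\sin^2t\Big\}, & P_2\le P\le1,
\end{cases}
\end{equation}
and
\begin{equation}
\label{eq:C}
C_*=\max_{0\le t\le\pi/2}\big\{\cos^2t+2c(t)\big\}=1.2232\ldots .
\end{equation}
The maximum in (\ref{eq:C}) is attained at $\cos t\approx0.907$. Our main result, which is proved in the Appendix, is the following.

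\begin{theorem}
\label{thm:main}
For every state set, mixed or pure and with arbitrary prior probabilities,
\begin{equation}
\label{eq:main}
\Pq\ge F(\Po)\qquad\text{and}\qquad 1-\Pq\le C_*\,(1-\Po).
\end{equation}
For each $P\in(0,1]$, the infimum of $\Pq$ over all state sets with $\Po=P$ equals $F(P)$, and pure states suffice to approach it. The constant $C_*$ is the smallest possible. For $P_1<P<1$ we have $F(P)>2P^{3/2}/(1+\sqrt P)$.
\end{theorem}

The lower bound on the first range is that of \cite{LZJ26}. What is needed to go beyond it is inequality (\ref{eq:second}) of the Appendix. The value $\Po$ is bounded by the trace of the square root of an operator obtained from $\Lambda^2$ by subtracting one positive term for each state. We show that the losses caused by these terms at least add up, and we bound each loss with its full curvature rather than to first order.

\subsection{Example of a Worst-Case State Set}
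\label{sec:ex}

Let $\ket{e_1},\ldots,\ket{e_n}$ be an orthonormal basis of $\C^n$, and let
\begin{equation}
\ket{f_j}=\frac1{\sqrt n}\sum_{k=1}^n e^{2\pi\ii jk/\max(n,l)}\ket{e_k},\qquad 1\le j\le l .
\end{equation}
Give each $\ket{e_k}$ the prior probability $p$ and each $\ket{f_j}$ the prior probability $\kappa p$, where $0<\kappa\le1$ and $p=1/(n+l\kappa)$. Put $\xi=l/n$. The operator $X=pI$ satisfies the hypothesis of (\ref{eq:dual}), and measuring in the basis $\ket{e_k}$ attains its trace. Hence $\Po=P$, where
\begin{equation}
\label{eq:exP}
P=\frac{1}{1+\xi\kappa}.
\end{equation}

If $l\ge n$, then $\sum_j\ket{f_j}\bra{f_j}=\xi I$. If $l\le n$, then the vectors $\ket{f_j}$ are orthonormal and $\sum_j\ket{f_j}\bra{f_j}$ is a projector all of whose diagonal entries equal $\xi$. In both cases we can read off $\Lambda^{-1}$ from $\Lambda^2=p^2(I+\kappa^2\sum_j\ket{f_j}\bra{f_j})$. The scalars $B_i$ take one value $u$ on the states $\ket{e_k}$ and one value $v$ on the states $\ket{f_j}$. Writing $\kappa=\tan t$,
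\begin{equation}
\label{eq:uv}
\begin{array}{lll}
u=(1+\xi\kappa^2)^{-1/2}, & v=\kappa u, & \text{if }\xi\ge1,\\[1mm]
u=1-\xi(1-\cos t), & v=\sin t, & \text{if }\xi\le1 .
\end{array}
\end{equation}
From (\ref{eq:pq}),
\begin{equation}
\label{eq:exQ}
\Pq=Pu^2+(1-P)v^2 .
\end{equation}
The three pieces of $F$ come from $\xi\ge1$, $\xi=1$ and $\xi\le1$, respectively. The constant $C_*$ arises as $\xi\to0$, that is, from a few unlikely states spread evenly over a large orthonormal set of likely ones.

\subsection{Equiprobable Pure States and Other Weightings}
\label{sec:eq}

Let $\varphi$ be a function with $\varphi(0)=0$ that is positive on $(0,1]$. We call the LSM of the operators $\varphi(\omega_i)$ a \emph{spectrally weighted LSM}. The powers $\varphi(x)=x^q$ with $q>0$ are the main examples.

Suppose that all the $\omega_i$ are the same multiple of projectors, as happens for equiprobable pure states. Then every spectrally weighted LSM coincides with the ordinary LSM, so Theorem~\ref{thm:main} holds with $\Pl$ in place of $\Pq$. In the other direction, an equiprobable pure-state set on which the LSM does badly is bad for all weightings at once. We now construct such sets.

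Adjoin a unit vector $\ket{e_0}$ orthogonal to $\C^n$. Let $l\ge2$, $d=\min(n,l-1)$ and $0<\theta<1$. Put $\ket{g_k}=n^{-1/2}\sum_{s=1}^ne^{2\pi\ii ks/n}\ket{e_s}$, and
\begin{equation}
\ket{f_j}=\sqrt{\frac{\theta}{d}}\,\sum_{k=1}^d e^{2\pi\ii jk/l}\ket{g_k}+\sqrt{1-\theta}\,\ket{e_0},\qquad 1\le j\le l .
\end{equation}
Take the $m=n+l$ states $\ket{e_1},\ldots,\ket{e_n},\ket{f_1},\ldots,\ket{f_l}$ with equal prior probabilities. The basis measurement and the choice $X=I/m$ in (\ref{eq:dual}) show that
\begin{equation}
n/m\le\Po\le(n+1)/m .
\end{equation}
Let $R$ be the projector onto the span of $\ket{g_1},\ldots,\ket{g_d}$. Its diagonal entries on $\C^n$ equal $d/n$, and
\[
mW=\sum_{s=1}^n\ket{e_s}\bra{e_s}+\frac{\theta l}{d}R+l(1-\theta)\ket{e_0}\bra{e_0}.
\]
With $b=(1+\theta l/d)^{-1/2}$, equation (\ref{eq:pl}) gives
\begin{equation}
\Pl=\frac nm\Big[1-\frac dn(1-b)\Big]^2+\frac lm\Big[\theta b+\sqrt{\frac{1-\theta}{l}}\,\Big]^2 .
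\end{equation}

We take two limits. First fix $P\le1/2$ and $\theta=\sqrt P/(1+\sqrt P)$, and let $n\to\infty$ with $l>n$ and $l/n\to(1-P)/P$. Then $\Po\to P$ and $b^2\to\sqrt P$, so that
\[
\Pl\to\sqrt P\,\big[P+(1-P)\theta^2\big]=F(P).
\]
Next fix $\theta=1/2$, and let $l\to\infty$ with $l/n\to0$. Then $b\to\sqrt{2/3}$ and $m(1-\Po)/l\to1$, while
\[
m(1-\Pl)/l\to\frac{17}{6}-2\sqrt{\frac23}=1.2003\ldots .
\]
We have proved the following.

\begin{theorem}[Equiprobable pure states]
\label{thm:eq}
For equiprobable pure states the LSM satisfies $\Pl\ge F(\Po)$ and $1-\Pl\le C_*(1-\Po)$. Moreover, on such state sets:
\begin{enumerate}
\item For each $P\le1/2$ there is a sequence along which $\Po\to P$ and the probability of correct detection of every spectrally weighted LSM tends to $F(P)$;
\item There is a sequence along which the ratio of the error probability of every spectrally weighted LSM to $1-\Po$ tends to $17/6-2\sqrt{2/3}>6/5$.
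\end{enumerate}
\end{theorem}

Thus quadratic weighting has the best possible worst case when $\Po\le1/2$, and a change of weighting can lower the worst-case error ratio by less than two percent.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Geometrically Uniform and Compound Geometrically Uniform State Sets}
\label{sec:gu}
%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\G=\{U_1,\ldots,U_l\}$ be a group of unitary matrices, not necessarily abelian. A CGU state set consists of the equiprobable states $\rho_{ik}=U_i\rho_kU_i^*$, where the $\rho_k$ are the generators. It is GU if there is only one generator. We let $r$ be the sum of the ranks of the generators.

\subsection{Performance of the LSM}

Consider first an arbitrary state set, and let $\lambda$ be the largest eigenvalue of any of the matrices $A_i$ in (\ref{eq:ABN}). The inequality $A_i\le\lambda I$ is equivalent to $\omega_i\le\lambda W^{1/2}$. We may therefore take $X=\lambda W^{1/2}$ in (\ref{eq:dual}); this is the operator used in \cite{EMV04}, with $\lambda$ in place of $\alpha$. Together with (\ref{eq:pl}) it yields
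\begin{equation}
\label{eq:ratio}
\frac{\Pl}{\Po}\ \ge\ \frac{\sum_i\tr(A_i^2)}{\lambda\sum_i\tr(A_i)} .
\end{equation}
The right-hand side equals one when $A_i=\alpha I$ for all $i$.

For a CGU set, $W$ commutes with $\G$. If we choose the factors $\psi_{ik}=U_i\psi_k$, then $A_{ik}=\psi_k^*W^{-1/2}\psi_k$ does not depend on $i$. The eigenvalues of all the $A_{ik}$ thus consist of $l$ copies of $r$ numbers $\lambda=a_1\ge\cdots\ge a_r>0$. With $\varrho=2/(1+\sqrt r)$, completing the square in $a_2,\ldots,a_r$ gives
\begin{equation}
\sum_{s=1}^ra_s^2-\varrho\,a_1\sum_{s=1}^ra_s\ \ge\ a_1^2\Big[1-\varrho-(r-1)\frac{\varrho^2}{4}\Big]=0 .
\end{equation}
Hence $\Pl\ge\varrho\Po$, whatever the size of the group and the dimension of $\HH$.

To see that equality can occur, let $\G$ be the group of cyclic shifts of $\C^r$, $r\ge2$. Let the generator $\rho$ be diagonal, with one entry $1/\sqrt r$ and $r-1$ entries $1/(r+\sqrt r)$. Then $W=I/r$, and
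\[
\Po=\frac1{\sqrt r},\qquad \Pl=\tr(\rho^2)=\frac{\varrho}{\sqrt r}.
\]

\subsection{Performance of the QLSM for Arbitrary GU State Sets}

Without a bound on the rank, symmetry does not improve the worst case. Given any state set, consider on $\HH\otimes\C^m$ the generator $\rho=\sum_j\omega_j\otimes\ket j\bra j$ and the group of cyclic shifts of $\C^m$. The resulting GU states are block diagonal. In each of the $m$ blocks the weighted states are the original $\omega_j$, relabeled and divided by $m$. The optimal measurement, the LSM and the QLSM all decompose over the blocks, so $\Po$, $\Pl$ and $\Pq$ are those of the original set.

The next theorem collects the results of this section.

\begin{theorem}[GU and CGU state sets]
\label{thm:gu}
Consider a GU or CGU state set whose generators have total rank $r$.
\begin{enumerate}
\item The LSM satisfies
\[
\Pl\ge\frac{2}{1+\sqrt r}\,\Po ,
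\]
and for every $r$ equality holds for a GU set with a cyclic generating group;
\item The QLSM satisfies (\ref{eq:main}). When $r$ is unrestricted, neither $F$ nor $C_*$ can be improved, even for GU sets with a cyclic generating group.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovery of Quantum Channels}
\label{sec:rec}
%%%%%%%%%%%%%%%%%%%%%%%%%%

The bound (\ref{eq:lzj}) is proved in \cite{LZJ26} for the following family of problems, which we state in normalized form. For $1\le i\le m$ let $\A_i$ be a finite-dimensional space, let $\zeta_i>0$ be an operator on $\A_i$ with $\tr(\zeta_i)\le1$, and let $H_i\ge0$ be a nonzero operator on $\A_i\otimes\HH$. Assume that $\sum_i\tr(H_i)=1$. Put $Z_i=\zeta_i\otimes I$ and $C_i=Z_i^{1/2}H_iZ_i^{1/2}$, and define
\begin{equation}
\label{eq:sdp}
\Jo=\max\Big\{\sum_i\tr(C_iX_i)\ :\ X_i\ge0,\ \sum_i\tr_{\A_i}(X_i)\le I\Big\}.
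\end{equation}
The quadratic solution is
\begin{equation}
\label{eq:XQ}
X_i^{\mathrm Q}=(I\otimes\Lambda^{-1})Z_i^{1/2}H_i^2Z_i^{1/2}(I\otimes\Lambda^{-1}),\qquad
\Lambda^2=\sum_i\tr_{\A_i}\big(Z_i^{1/2}H_i^2Z_i^{1/2}\big),
\end{equation}
and we denote its value by $\Jq$. Each $H_i$ is supported on $\A_i\otimes\operatorname{supp}\Lambda$, so we may assume that $\Lambda>0$.

Detection is the case $\A_i=\C$, $\zeta_i=1$, $H_i=\omega_i$. For channel recovery, take $m=1$ and let $\zeta$ be the transpose of the input state, restricted to its support. Let $H$ be the state obtained by sending half of the canonical purification of the input through the channel. Then $\Jo$ is the largest entanglement fidelity attainable by a recovery operation, and (\ref{eq:XQ}) is Tyson's quadratic recovery \cite{T10,LZJ26}.

Every detection problem is also a recovery problem. Let $\Omega_1,\ldots,\Omega_m$ be projectors onto orthogonal maximally entangled vectors in $\C^m\otimes\C^m$, and let $\A$ be the first factor. Take a single block with $\zeta=I/m$ and $H=\sum_j\Omega_j\otimes\omega_j$. The marginal of $H$ on $\A$ is $I/m$, so $H$ comes from a channel with maximally mixed input.

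A measurement $\{\Pi_j\}$ gives the feasible point $X=m\sum_j\Omega_j\otimes\Pi_j$ with the same value, and the QLSM gives (\ref{eq:XQ}). Conversely, a feasible $X$ gives the operators $\Pi_j=m^{-1}\tr_{\C^m\otimes\C^m}[(\Omega_j\otimes I)X]\ge0$, which have the same value and sum to at most $I$. Hence $\Jo=\Po$ and $\Jq=\Pq$. This proves the last assertion of the following theorem; the bounds are proved in the Appendix.

\begin{theorem}[Quadratic recovery]
\label{thm:rec}
For every problem of the form (\ref{eq:sdp}),
\[
\Jq\ge F(\Jo)\qquad\text{and}\qquad 1-\Jq\le C_*(1-\Jo).
\]
Neither $F$ nor $C_*$ can be improved, even for the recovery of a channel with maximally mixed input.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We have found the exact worst-case performance of the QLSM, and of the quadratic recovery of a channel, as a function of the optimal performance. The error exceeds the minimum by a factor of at most $C_*=1.2232\ldots$. For the LSM on GU and CGU state sets we have found the exact worst-case fraction of the optimum as a function of the total rank of the generators.

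Two questions remain. We have not determined the exact curves for the powers $q\ne2$, nor the exact curve of the LSM on equiprobable pure states when $\Po>1/2$. Theorems~\ref{thm:main} and~\ref{thm:eq} place both the best error ratio over all powers and the error ratio for equiprobable pure states between $1.2003$ and $1.2233$.

\appendix
\section*{\centering Appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Proof of Theorem~\ref{thm:main}}
%%%%%%%%%%%%%%%%%%%%%%%%%%

We reduce the problem to one about two scalar random variables, prove a pointwise inequality for them, and then choose the parameters of that inequality to match the example of Section~\ref{sec:ex}. For $x,\tau\in[0,1]$ let
\begin{equation}
\eta(x,\tau)=\frac{\tau x}{1+\sqrt{1-\tau x^2}} ,
\end{equation}
which equals $(1-\sqrt{1-\tau x^2})/x$ when $x>0$. Note that $\eta(\sin t,1)=\tan(t/2)$ and $\sin t-\tan(t/2)=c(t)$.

\subsection*{Reduction to a Scalar Problem}

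\begin{lemma}
\label{lem:red}
Let $\{\Pi_i\}$ be a measurement with probability of correct detection $P$. There is a random pair $(x,\tau)$, taking finitely many values in $[0,1]^2$, such that $\E[x^2]=\Pq$, $\E[\tau]=1-P$, and
\begin{align}
\delta_1(u)&:=\E\big[(u^2+1-\tau)x\big]-2uP\ \ge\ 0\qquad\text{for all }u>0,\label{eq:first}\\
\delta_2&:=\E\big[x-\eta(x,\tau)\big]-P\ \ge\ 0 .\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Put $S_i=\psi_i^*\Pi_i\psi_i$. Then $0\le S_i\le N_i$, $\sum_i\tr(S_i)=P$ and $\sum_i\tr(N_i)=1$. Since $\omega_i^2\le\Lambda^2$ and the square root is operator monotone, $\omega_i\le\Lambda$, and so $B_i\le I$.

Choose an orthonormal eigenbasis $\{y_{ij}\}$ of each $B_i$, with eigenvalues $x_{ij}\in(0,1]$, and set
\[
\nu_{ij}=y_{ij}^*N_iy_{ij},\qquad \tau_{ij}=y_{ij}^*(N_i-S_i)y_{ij}/\nu_{ij}.
\]
Let $(x,\tau)=(x_{ij},\tau_{ij})$ with probability $\nu_{ij}$. Then $\E[\tau]=1-P$ and $\E[(1-\tau)x]=\sum_i\tr(S_iB_i)$. By (\ref{eq:pq}), $\E[x^2]=\Pq$ and $\E[x]=\tr(\Lambda)$.

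Define $D_i=\psi_i(N_i-S_i)\psi_i^*\ge0$ and $D=\sum_iD_i$, so that
\[
\Lambda^2-D=\sum_i\psi_iS_i\psi_i^*=\sum_i\omega_i\Pi_i\omega_i\ge0 .
\]
For any $Y>0$, expanding the squared Frobenius norms in
\[
\sum_i\big\|\Pi_i^{1/2}\big(Y^{1/2}-\omega_iY^{-1/2}\big)\big\|_F^2\ge0
\]
gives
\begin{equation}
\label{eq:cs}
2P\le\tr(Y)+\tr\big[Y^{-1}(\Lambda^2-D)\big].
\end{equation}
The choice $Y=u\Lambda$ proves (\ref{eq:first}).

For $M\ge0$ let $h(M)=\tr(M^{1/2})$. We use the standard formula
\begin{equation}
\label{eq:var}
2h(M)=\inf_{Y>0}\big\{\tr(Y)+\tr(Y^{-1}M)\big\}.
\end{equation}
By (\ref{eq:cs}) it implies
\begin{equation}
\label{eq:tyson}
P\le h(\Lambda^2-D),
\end{equation}
an inequality that underlies the analysis of iterative methods in \cite{T10}.

We next separate the contributions of the states. For $0\le s<1$ we have $0<\Lambda^2-sD\le\Lambda^2-sD_i$, and the map $M\mapsto M^{-1/2}$ reverses the operator order. Therefore
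\begin{align}
h(\Lambda^2)-h(\Lambda^2-D)&=\frac12\sum_i\int_0^1\tr\big[D_i(\Lambda^2-sD)^{-1/2}\big]\,ds\nonumber\\
&\ge\frac12\sum_i\int_0^1\tr\big[D_i(\Lambda^2-sD_i)^{-1/2}\big]\,ds\nonumber\\
&=\sum_i\big[h(\Lambda^2)-h(\Lambda^2-D_i)\big].\label{eq:sub}
\end{align}
This is the submodularity of $h$, which is known from optimal experimental design \cite{S10}.

It remains to bound a single term. Fix $i$ and drop it from the notation, writing $D'$ for $D_i$. Let $K$ be diagonal in the basis $\{y_j\}$, with entries $k_j\ge x_j$, and let
\[
Y=\Lambda-\psi(B^{-1}-K^{-1})\psi^* .
\]
Direct multiplication shows that
\[
Y^{-1}=\Lambda^{-1}+\Lambda^{-1}\psi(K-B)B^{-2}\psi^*\Lambda^{-1}.
\]
This operator is positive definite, and $\psi^*Y^{-1}\psi=K$. Consequently
\begin{align*}
\tr(Y)&=\tr(\Lambda)-\tr\big[N(B^{-1}-K^{-1})\big],\\
\tr(Y^{-1}\Lambda^2)&=\tr(\Lambda)+\tr\big[N(K-B)B^{-2}\big],\\
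\tr(Y^{-1}D')&=\tr\big[(N-S)K\big].
\end{align*}
Inserting these in (\ref{eq:var}) with $M=\Lambda^2-D'$,
\begin{equation}
\label{eq:single}
2\big[h(\Lambda^2)-h(\Lambda^2-D')\big]\ \ge\ \sum_j\nu_j\Big[\tau_jk_j-\frac{(k_j-x_j)^2}{x_j^2k_j}\Big].
\end{equation}
Take $k_j=x_j/\sqrt{1-\tau_jx_j^2}$, or let $k_j\to\infty$ if $\tau_jx_j^2=1$. The bracket on the right becomes $2\eta(x_j,\tau_j)$. Combining (\ref{eq:tyson}), (\ref{eq:sub}) and (\ref{eq:single}), we obtain $P\le\tr(\Lambda)-\E[\eta(x,\tau)]$, which is (\ref{eq:second}).
\end{proof}

\subsection*{A Pointwise Inequality}

\begin{lemma}
\label{lem:pt}
Let $0<u\le1$, and let $\beta,\gamma\ge0$ satisfy
\begin{equation}
\label{eq:m1}
\beta+\gamma(1+u^2)=2u .
\end{equation}
Let $g_0$ be the minimum over $[0,1]$ of $g(x)=(x-u)^2+\gamma x+\beta\eta(x,1)$. Then for all $x,\tau\in[0,1]$,
\begin{equation}
L(x,\tau):=(x-u)^2+\beta\eta(x,\tau)-\tau(g_0-\gamma x)\ \ge\ 0 .
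\end{equation}
\end{lemma}

\begin{proof}
We have $L(x,0)\ge0$ and $L(x,1)=g(x)-g_0\ge0$. If $\beta=0$ or $x=0$, then $L$ is affine in $\tau$ and we are done. So assume $\beta>0$ and $x>0$. Note that $g_0>0$ in this case.

Put $k(x)=2(g_0-\gamma x)/\beta$. The function $L$ is convex in $\tau$, with
\[
\frac{\partial L}{\partial\tau}=\frac\beta2\Big[\frac{x}{\sqrt{1-\tau x^2}}-k(x)\Big].
\]
Let $\mu=\gamma+\beta/2$, and let $\bar x=g_0/\mu$ be the solution of $k(x)=x$. By (\ref{eq:m1}), $\mu\ge u$. Since $\eta(u/2,1)\le5u/16$, we have $g_0\le g(u/2)\le u^2/4+5u\mu/8$, and hence
\begin{equation}
\label{eq:xbar}
\bar x\le 7u/8 .
\end{equation}
Let $x_*$ be the unique solution in $(0,\bar x)$ of $k(x)=x/\sqrt{1-x^2}$. For $x\le x_*$ the function $L$ is nonincreasing in $\tau$, and for $x\ge\bar x$ it is nondecreasing. In both cases $L\ge0$.

For $x_*\le x<\bar x$, the minimum over $\tau$ is attained where $\sqrt{1-\tau x^2}=x/k(x)$, and it equals
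\[
(u-x)^2-\frac\beta2\,\frac{(k(x)-x)^2}{x^2k(x)} .
\]
This is nonnegative if and only if
\[
w(x):=\frac{x(u-x)\sqrt{k(x)}}{k(x)-x}\ \ge\ \sqrt{\beta/2}.
\]
At $x=x_*$ the minimum is $L(x_*,1)\ge0$. It therefore suffices to show that $w$ is increasing on $(0,\bar x)$.

The function $k(x)-x$ is a positive multiple of $\bar x-x$, and $g_0-\gamma x\ge\gamma(\bar x-x)$. Thus
\begin{align*}
\frac{w'(x)}{w(x)}&=\frac1x-\frac1{u-x}+\frac1{\bar x-x}-\frac{\gamma}{2(g_0-\gamma x)}\\
&\ge\frac1x-\frac1{u-x}+\frac1{2(\bar x-x)} .
\end{align*}
With $y=x/u\in(0,7/8)$, the bound (\ref{eq:xbar}) gives
\[
u\,\frac{w'(x)}{w(x)}\ \ge\ \frac1y-\frac1{1-y}+\frac4{7-8y}=\frac{12y^2-18y+7}{y(1-y)(7-8y)}>0,
\]
since the numerator has negative discriminant.
\end{proof}

\subsection*{The Three Ranges}

Let $(x,\tau)$ be any random pair in $[0,1]^2$ with $\E[\tau]=1-P$. Expanding the definitions and using (\ref{eq:m1}), we obtain the identity
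\begin{equation}
\label{eq:id}
\E[x^2]=\E\big[L(x,\tau)\big]+\gamma\,\delta_1(u)+\beta\,\delta_2+V,
\end{equation}
where
\[
V=(1-P)g_0-u^2+(2\gamma u+\beta)P .
\]
Applying Lemmas~\ref{lem:red} and~\ref{lem:pt} to an optimal measurement, we conclude that $\Pq\ge V$ whenever $\Po=P$.

The choice $u=1$, $\gamma=0$, $\beta=2$ gives $1-\Pq\le(2-g_0)(1-\Po)$. Substituting $x=\sin t$ in $g$ shows that $2-g_0=C_*$. This proves the second inequality in (\ref{eq:main}), and the first one when $\Po=1$.

Now let $0<P<1$. We use the formulas (\ref{eq:exP}) and (\ref{eq:uv}) for real values of $\xi$. Let $T(u,v)$ denote the distribution that takes the value $(u,0)$ with probability $P$ and the value $(v,1)$ with probability $1-P$. For rational $\xi$ this is the distribution of Lemma~\ref{lem:red} for the example of Section~\ref{sec:ex}, measured in the basis $\ket{e_k}$. For $T(u,v)$ we have
\begin{equation}
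\label{eq:slack}
\begin{aligned}
\delta_1(u)&=u\big[(1-P)uv-P(1-u^2)\big],\\
\delta_2&=(1-P)\big[v-\eta(v,1)\big]-P(1-u).
\end{aligned}
\end{equation}
Substituting (\ref{eq:exP}) and (\ref{eq:uv}) shows that $\delta_1(u)=0$ if $\xi\ge1$, and that $\delta_2=0$ if $\xi\le1$.

The function $g$ is convex, because the derivative of $\eta(x,1)$ at $x=v$ is $1/[b(1+b)]$ with $b=\sqrt{1-v^2}$, and this increases with $v$. Hence $g$ is minimized at $v$ provided that
\begin{equation}
\label{eq:m2}
\gamma+\frac{\beta}{b(1+b)}=2(u-v).
\end{equation}
Suppose that we can choose $\xi,\kappa$ and $\beta,\gamma\ge0$ so that (\ref{eq:exP}), (\ref{eq:m1}) and (\ref{eq:m2}) hold, with $\gamma=0$ if $\xi<1$ and $\beta=0$ if $\xi>1$. Then the first three terms on the right of (\ref{eq:id}) vanish for $T(u,v)$, and therefore
\begin{equation}
\label{eq:V}
V=Pu^2+(1-P)v^2 .
\end{equation}
We now make such a choice in each range.

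\medskip
\noindent\emph{The range $0<P\le P_1$.} Take
\begin{equation}
\label{eq:r1}
u=P^{1/4},\quad \kappa=\frac{u^2}{1+u^2},\quad v=\kappa u,\quad \beta=0,\quad \gamma=\frac{2u}{1+u^2},
\end{equation}
and $\xi=(1-P)(P^{-3/2}+P^{-1})$. Then $1+\xi\kappa=1/P$ and $1+\xi\kappa^2=1/u^2$, and (\ref{eq:m1}) and (\ref{eq:m2}) hold.

By (\ref{eq:t12}), $(1+\tan^2t_1)^2=1+\tan t_1$, that is, $P_1=\cos^4t_1$. At $P=P_1$ we thus have $u=\cos t_1$, $\kappa=\tan t_1$ and $\xi=1$. Since $\xi$ decreases with $P$, we have $\xi\ge1$ throughout the range. Equation (\ref{eq:V}) gives $V=2u^6/(1+u^2)=F(P)$.

\medskip
\noindent\emph{The range $P_1\le P\le P_2$.} Take $\xi=1$ and $\kappa=\tan t=(1-P)/P$, so that $u=b=\cos t$ and $v=\sin t$. The solution of (\ref{eq:m1}) and (\ref{eq:m2}) is
\[
\gamma=\frac{2u}{1-u}\big[1-(1+u)(u-v)\big],\qquad
\beta=\frac{2u(1+u)}{1-u}\big[(1+u^2)(u-v)-u\big].
\]
Here $\gamma\ge0$ if and only if $t\ge t_2$. Also $\beta\ge0$ if and only if $\kappa^3+2\kappa\le1$, that is, $t\le t_1$. At $t=t_1$ we have $\beta=0$ and hence $\gamma>0$, which confirms that $t_2<t_1$. Both multipliers are thus nonnegative on the whole range, and (\ref{eq:V}) gives the second line of (\ref{eq:F}).

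\medskip
\noindent\emph{The range $P_2\le P<1$.} For $t_2\le t\le\pi/4$ take $\kappa=\tan t$, $v=\sin t$, $b=\cos t$, and
\[
u=v\Big[1-\frac1{b(1+b)}\Big]^{-1},\qquad \gamma=0,\qquad \beta=2u .
\]
Then (\ref{eq:m1}) and (\ref{eq:m2}) hold. The value $u$ increases continuously with $t$. It equals $\cos t_2$ at $t_2$ and exceeds one at $\pi/4$, so it equals one at some $t_3\in(t_2,\pi/4)$.

For $t_2\le t<t_3$ we have $\cos t\le u<1$, so $\xi=(1-u)/(1-\cos t)$ lies in $(0,1]$. The quantity $1/(1+\xi\tan t)$ is continuous in $t$, equals $P_2$ at $t_2$, and tends to one as $t\to t_3$. It therefore equals $P$ for some $t$, which we fix.

Since $\delta_2=0$, we have $u=1-(1-P)c(t)/P$. Hence $V$ is the value at $t$ of the expression minimized in (\ref{eq:F}). For any other $t'\in[0,\pi/2]$, put $u'=1-(1-P)c(t')/P\in[0,1]$ and $v'=\sin t'$. The distribution $T(u',v')$ also has $\delta_2=0$. As $\gamma=0$, the identity (\ref{eq:id}) gives $Pu'^2+(1-P)v'^2\ge V$. Thus $V=F(P)$.

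\medskip
This proves that $\Pq\ge F(\Po)$ in all cases.

\subsection*{Sharpness and Strict Improvement}

In each range we have found $\xi>0$ and $\kappa<1$ for which (\ref{eq:exQ}) equals $F(P)$. Approximate $\xi$ by rational numbers $\xi'$ and take $\kappa'=(1-P)/(P\xi')$. The corresponding state sets of Section~\ref{sec:ex} have $\Po=P$ exactly, and $\Pq\to F(P)$ by continuity. For $P=1$, orthonormal states attain $F(1)=1$.

For $P_2\le P<1$,
\[
\frac{1-F(P)}{1-P}=\max_{0\le t\le\pi/2}\Big\{\cos^2t+2c(t)-\frac{1-P}{P}\,c(t)^2\Big\},
\]
which tends to $C_*$ as $P\to1$. Hence $C_*$ cannot be lowered.

Finally let $P_1<P<1$, and let $T(u',v')$ be the extremal distribution found above. It has $\delta_2=0$. Being a limit of distributions given by Lemma~\ref{lem:red}, it also satisfies (\ref{eq:first}). Apply (\ref{eq:id}) to it with the parameters (\ref{eq:r1}). For these parameters $V=2P^{3/2}/(1+\sqrt P)$ and $L=(1-\tau)(x-u)^2+\tau(x-v)^2$, so that
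\[
F(P)-\frac{2P^{3/2}}{1+\sqrt P}\ \ge\ P(u'-u)^2+(1-P)(v'-v)^2 .
\]
If the left-hand side were zero, then $(u',v')=(u,v)$, and both expressions in (\ref{eq:slack}) would vanish. Since $v-\eta(v,1)=vb/(1+b)$, this would force $u=b$, that is, $u^2=1/(1+\kappa^2)$. Together with $\kappa=u^2/(1+u^2)$ this gives $\kappa^3+2\kappa=1$ and $P=P_1$, a contradiction. The proof of Theorem~\ref{thm:main} is complete.

%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Proof of Theorem~\ref{thm:rec}}
%%%%%%%%%%%%%%%%%%%%%%%%%%

It suffices to prove Lemma~\ref{lem:red} with $\Jo$ and $\Jq$ in place of $P$ and $\Pq$, since the derivation of the bounds from that lemma involves only scalars. We use the following standard inequality. If $\zeta>0$, $\tr(\zeta)\le1$ and $M\ge0$ on $\A\otimes\HH$, then
\begin{equation}
\label{eq:pt}
M\le\zeta^{-1}\otimes\tr_{\A}(M).
\end{equation}
To check it, we may take $M=yy^*$. Expand $y=\sum_a\ket a\otimes y_a$ and $z=\sum_a\ket a\otimes z_a$ in an eigenbasis of $\zeta$, with eigenvalues $\zeta^{(a)}$. By the Cauchy--Schwarz inequality,
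\[
|z^*y|^2\le\sum_a\frac{|z_a^*y_a|^2}{\zeta^{(a)}}\le\sum_a\frac{z_a^*\tr_\A(M)z_a}{\zeta^{(a)}} .
\]

Let $\{X_i\}$ be optimal in (\ref{eq:sdp}), and write $H_i=\psi_i\psi_i^*$ with $\psi_i$ of full column rank. Define
\begin{gather*}
\Lambda_i=\zeta_i^{-1}\otimes\Lambda,\qquad N_i=\psi_i^*\psi_i,\qquad B_i=\psi_i^*\Lambda_i^{-1}\psi_i,\\
S_i=\psi_i^*Z_i^{1/2}X_iZ_i^{1/2}\psi_i,\qquad D_i=\psi_i(N_i-S_i)\psi_i^*,\\
\Delta_i=\tr_{\A_i}\big(Z_i^{1/2}D_iZ_i^{1/2}\big),\qquad \Delta=\sum_i\Delta_i .
\end{gather*}
We apply (\ref{eq:pt}) three times. Applied to $X_i$, it gives $X_i\le Z_i^{-1}$, so that $0\le S_i\le N_i$. Applied to $Z_i^{1/2}H_i^2Z_i^{1/2}$, it gives $H_i^2\le\Lambda_i^2$, so that $B_i\le I$. Applied to $Z_i^{1/2}D_iZ_i^{1/2}$, it gives
\begin{equation}
\label{eq:lift}
D_i\le\zeta_i^{-2}\otimes\Delta .
\end{equation}
By cyclicity of the trace,
\[
\Jo=\sum_i\tr(S_i),\qquad \Jq=\sum_i\tr(N_iB_i^2),\qquad \tr(\Lambda)=\sum_i\tr(N_iB_i).
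\]
We may therefore define $(x,\tau)$ from $N_i$, $B_i$ and $S_i$ exactly as before.

We have $\Lambda^2-\Delta=\sum_i\tr_{\A_i}(C_iX_iC_i)\ge0$ and $\tr[\Lambda^{-1}(\Lambda^2-\Delta)]=\sum_i\tr(S_iB_i)$. Expanding
\[
\sum_i\big\|X_i^{1/2}\big(I\otimes Y^{1/2}-C_i(I\otimes Y^{-1/2})\big)\big\|_F^2\ge0
\]
gives (\ref{eq:cs}) with $\Delta$ in place of $D$. This yields (\ref{eq:first}) and $\Jo\le h(\Lambda^2-\Delta)$.

By (\ref{eq:lift}), $0<\zeta_i^{-2}\otimes(\Lambda^2-s\Delta)\le\Lambda_i^2-sD_i$ for $0\le s<1$. In place of (\ref{eq:sub}) we therefore obtain
\begin{align*}
h(\Lambda^2)-h(\Lambda^2-\Delta)
&=\frac12\sum_i\int_0^1\tr\Big[D_i\big(\zeta_i^{-2}\otimes(\Lambda^2-s\Delta)\big)^{-1/2}\Big]ds\\
&\ge\frac12\sum_i\int_0^1\tr\big[D_i(\Lambda_i^2-sD_i)^{-1/2}\big]\,ds\\
&=\sum_i\big[h(\Lambda_i^2)-h(\Lambda_i^2-D_i)\big].
\end{align*}
The derivation of (\ref{eq:single}) applies unchanged to each term of the last sum, with $\Lambda_i$ in place of $\Lambda$. This gives (\ref{eq:second}) and completes the proof.

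\end{document}
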